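\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A metric convexity theorem for moment maps]{A metric convexity theorem for moment maps and continuity of the quantum marginal problem}
\author{Claude}
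\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be the chamber-valued moment map of a unitary representation of a compact connected Lie group. We prove that for any two vectors $v,u$ the value $\Phi(v)+\Phi(u)$ is attained within distance $1.45\,\|u\|$ of $v$, whatever the group and the dimension. The proof locates the maximum of a product of two highest weight polynomials by applying Jensen's formula on a single circle. It yields an Uhlmann-type theorem for pure states of any number of parties, in finite or infinite dimension. In contrast, we show that for three or more infinite-dimensional parties the pure-state marginal problem is discontinuous under $\ell^1$-convergence of the marginal spectra.
\end{abstract}

\maketitle

\section{Introduction: The quantum marginal problem and fibres of the moment map}

The quantum marginal problem asks which spectra can occur for the one-party reduced states $\rho_1,\dots,\rho_m$ of a unit vector $\psi\in\cH_1\otimes\dots\otimes\cH_m$. In finite dimension the possible values of
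\[
\Phi(\psi)=(\spec\rho_1,\dots,\spec\rho_m)
\]
form a convex polytope $\Delta$, which was described in \cite{Klyachko}; see also \cite{CM,CHM}. The map $\Phi$ is the moment map of the group of local unitaries, followed by projection to the positive Weyl chamber. Other representations give Horn's problem on sums of Hermitian matrices and the $N$-representability problem for fermions. In all these cases convexity of $\Delta$ is an instance of the convexity theorem of \cite{GS,Ness,Kirwan}.

The convexity theorem tells us that certain fibres of $\Phi$ are non-empty, but not where they lie. Their location matters as soon as one optimises over a fibre. For a cost function $c$ on unit vectors put
\begin{equation}\label{eq:value}
C(p):=\inf\{c(\psi)\ :\ \Phi(\psi)=p\},\qquad p\in\Delta .
\end{equation}
For $m=2$ this problem is well behaved. By the Schmidt decomposition, a state with spectrum $p$ has overlap $\sum_j\sqrt{p_jq_j}\ge 1-\frac12\|p-q\|_1$ with a suitable state with spectrum $q$, in every dimension. This is a case of Uhlmann's theorem \cite{Uhlmann}. For $m\ge3$ there is no such normal form, and two questions arise.
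\begin{enumerate}[(Q1)]
\item Can the distance from a vector to a neighbouring fibre be bounded in terms of the convex set $\Delta$ alone, with a constant that does not depend on the representation?
\item Is $p\mapsto C(p)$ continuous for Lipschitz costs when the spaces $\cH_i$ are infinite-dimensional?
\end{enumerate}
We answer the first question affirmatively and the second negatively. Our main estimate states that for every finite-dimensional unitary representation of a compact connected Lie group, and all vectors $v,u$,
\begin{equation}\label{eq:intro}
\dist\big(v,\ \Phi^{-1}(\Phi(v)+\Phi(u))\big)^2\le (3\log2)\,\|u\|^2 .
\end{equation}
The constant $3\log 2=2.079\ldots$ cannot be replaced by a number below $1$. We do not determine its optimal value.

The closest earlier results are the local convexity theorem of \cite{Sjamaar} and the openness of $\Phi$ onto its image, for which we refer to \cite{Knop}. They imply continuity of \eqref{eq:value} in each fixed finite dimension. Since they rest on local normal forms, they give no control that is uniform in the representation. Quantitative statements have been obtained for particular targets. The \L ojasiewicz inequality controls the distance to the zero fibre, with constants depending on the representation \cite{Lerman}. States whose marginal spectra are non-degenerate and close to a facet of $\Delta$ are treated in \cite{SBV}. For equal-norm Parseval frames the corresponding question is the Paulsen problem, see \cite{KLLR,HM}. We know of no published answer to (Q1) or (Q2), though we have not found either recorded as a formal conjecture.

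Our proof of \eqref{eq:intro} uses two known ideas. The first is Mumford's proof of convexity by multiplication of highest weight polynomials \cite[Appendix]{Ness}, see also \cite{Brion}. The second is to read off $\Phi(v)$ from an isotypic component that carries a large part of a tensor power of $v$ \cite{KW,CM,FW}. What we add is an estimate for the position of the maximum of the product.

Section \ref{sec:main} contains the statements. Section \ref{sec:aux} lists four elementary lemmas, which are verified in the appendix. We prove Theorem \ref{thm:main} in Section \ref{sec:proofmain} and Theorem \ref{thm:disc} in Section \ref{sec:proofdisc}. The other claims of Section \ref{sec:main} are proved in Section \ref{sec:rest}.

\section{Main results}\label{sec:main}

\subsection{Notation}
Inner products are conjugate-linear in the first argument. Let $K$ be a compact connected Lie group with Lie algebra $\mathfrak k$ and Haar probability measure $dk$, acting unitarily on a finite-dimensional complex Hilbert space $V$. The space $\fp:=i\mathfrak k$ acts by Hermitian operators, and the moment map $\mu:V\to\fp^*$ is
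\[
\mu(v)(X):=\ip{v}{Xv}.
\]
Fix a maximal torus with Lie algebra $\mathfrak t$ and a system of positive roots. With $\fa:=i\mathfrak t$ we have $\mathfrak k_\C=\fn^-\oplus\fa_\C\oplus\fn^+$. In every unitary representation, taking adjoints interchanges $\fn^-$ and $\fn^+$. We identify $\fa^*$ with those elements of $\fp^*$ whose complex-linear extension vanishes on $\fn^-\oplus\fn^+$.

Each $K$-orbit in $\fp^*$ meets the closed positive chamber $\fa^*_+$ in exactly one point. We write $\Phi(v)$ for this point on the orbit of $\mu(v)$. The map $\Phi$ is continuous and $K$-invariant, and $\Phi(tv)=t^2\Phi(v)$ for $t\ge0$. We put
\[
\Delta:=\{\Phi(v):\|v\|=1\},\qquad \kappa:=3\log 2 .
\]
The trace distance of two unit vectors is
\[
D(v,w):=\big(1-|\ip vw|^2\big)^{1/2}=\dist(w,\C v).
\]

For a positive trace class operator $\rho$, let $\spec\rho$ be the sequence of its non-zero eigenvalues, with multiplicity, in decreasing order and padded with zeros. If $V=\cH_1\otimes\dots\otimes\cH_m$ and $K=U(\cH_1)\times\dots\times U(\cH_m)$, then $\Phi(v)=(\spec\rho_i)_{i\le m}$, where $\rho_i$ is the partial trace of $|v\rangle\langle v|$ over all factors but the $i$th. We use this formula to define $\Phi$ and $\Delta$ for separable spaces $\cH_i$ of any dimension. Tuples of spectra carry the sum $\|\cdot\|_1$ of their $\ell^1$-norms.

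\subsection{Distance to a fibre: the commutative case}
Tori show what one can hope for.

\begin{proposition}\label{prop:torus}
Let $K$ be a torus and $v,u\in V$. There is $w\in V$ with $\Phi(w)=\Phi(v)+\Phi(u)$ and $\|w-v\|\le\|u\|$. For the diagonal torus acting on $\C^2$, with $v\in\C e_1$ and $u\in\C e_2$, every $w$ with $\Phi(w)=\Phi(v)+\Phi(u)$ satisfies $\|w-v\|\ge\|u\|$.
\end{proposition}

Here one simply adds the squared moduli of the coordinates of $v$ and $u$ in a basis of weight vectors. For non-commutative $K$ the same operation creates off-diagonal terms in $\mu(w)$, and these change $\Phi(w)$.

\subsection{Distance to a fibre: the general case}
Our first main result says that non-commutativity costs at most a universal factor.

\begin{theorem}\label{thm:main}
Let $K$ be a compact connected Lie group acting unitarily on a finite-dimensional complex Hilbert space $V$. For all $v,u\in V$ there is $w\in V$ with
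\[
\Phi(w)=\Phi(v)+\Phi(u),\qquad \|w\|^2=\|v\|^2+\|u\|^2,\qquad \|w-v\|^2\le\kappa\,\|u\|^2 .
\]
\end{theorem}

No regularity is assumed. The vector $v$ may have any stabiliser, and each of the three values of $\Phi$ may lie on a wall of the chamber or on the boundary of $\Phi(V)$. The proof does not use the convexity theorem.

To state the consequence for unit vectors we define, for $p,q\in\Delta$,
\[
\delta(p,q):=\inf\{s\in[0,1]\ :\ q\in(1-s)p+s\Delta\}.
\]
In finite dimension $\Delta$ is a polytope \cite{Kirwan}, cut out of its affine hull by finitely many affine inequalities $f_i\ge0$. Then $\delta(p,q)$ is the least $s\ge 0$ with $f_i(q)\ge(1-s)f_i(p)$ for all $i$. It is thus the largest fraction of its slack that any inequality loses in passing from $p$ to $q$.

\begin{corollary}\label{cor:open}
Let $v\in V$ be a unit vector, $p=\Phi(v)$ and $q\in\Delta$. There is a unit vector $w$ with $\Phi(w)=q$ and
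\[
D(v,w)^2\le\kappa\,\delta(p,q)\le\kappa\,\frac{|q-p|}{\gamma(p)} .
\]
Here $|\cdot|$ is any norm on $\fa^*$, and $\gamma(p)\in(0,\infty]$ is the distance from $p$ to the union of those faces of $\Delta$ that do not contain $p$.
\end{corollary}

This answers (Q1). By Proposition \ref{prop:torus} the exponent of $\delta$ cannot be improved. As a second illustration we record the case of Horn's problem. For positive semidefinite matrices let $d_B(A,\tilde A):=\min_U\|A^{1/2}-\tilde A^{1/2}U\|_2$ be the Bures distance, where $U$ is unitary and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{corollary}\label{cor:horn}
Let $A,B,A',B'$ be positive semidefinite complex $n\times n$ matrices. There are positive semidefinite $\tilde A,\tilde B$ with
\begin{gather*}
\spec\tilde A=\spec A+\spec A',\qquad \spec\tilde B=\spec B+\spec B',\\
\spec(\tilde A+\tilde B)=\spec(A+B)+\spec(A'+B')
\end{gather*}
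and $d_B(A,\tilde A)^2+d_B(B,\tilde B)^2\le\kappa\tr(A'+B')$.
\end{corollary}

The mechanism behind Theorem \ref{thm:main} is as follows. After rescaling $v$ and $u$ we choose highest weight polynomials $P$ and $Q$ whose weights approximate $\Phi(v)$ and $\Phi(u)$. The degree of $Q$ is about $\|u\|^2$. A maximiser $w$ of $|PQ|e^{-\|\cdot\|^2/2}$ lies in the fibre over the sum of the two weights. We build $P$ so that $|P|e^{-\|\cdot\|^2/2}$ drops by a factor $e^{-r^2/2}$ between some point $x\in Kv$ and $w$, where $r=\|w-x\|$. We then compare $w$ with a circle in the complex line through $x$ and $w$. In geometric mean over this circle, $|P|e^{-\|\cdot\|^2/2}$ loses at most $e^{-r^2/6}$ relative to its value at $x$, and $|Q|$ loses at most $2^{-\deg Q}$ relative to its value at $w$. As $w$ is a maximiser, $r^2/3$ cannot much exceed $\deg Q\cdot\log 2$.

\subsection{Continuity of the quantum marginal problem}
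Since $\kappa$ does not depend on the dimension, Theorem \ref{thm:main} passes to infinite-dimensional spaces.

\begin{theorem}\label{thm:uhlmann}
Let $\cH_1,\dots,\cH_m$ be separable complex Hilbert spaces, let $\psi,\varphi\in\cH_1\otimes\dots\otimes\cH_m$ be unit vectors and let $s\in[0,1]$. There is a unit vector $w$ with
\[
\Phi(w)=(1-s)\Phi(\psi)+s\,\Phi(\varphi)\qquad\text{and}\qquad |\ip{\psi}{w}|^2\ge1-2.1\,s .
\]
\end{theorem}

Suppose that the marginals of $\psi$ and $\varphi$ are diagonal and decreasing in the same bases. Then the mixed state $(1-s)|\psi\rangle\langle\psi|+s|\varphi\rangle\langle\varphi|$ has the required marginal spectra, and its fidelity with $\psi$ is at least $1-s$. Theorem \ref{thm:uhlmann} says that a pure state does almost as well.

\begin{corollary}\label{cor:value}
In the setting of Theorem \ref{thm:uhlmann} let $c$ be $L$-Lipschitz for $D$, and define $C$ by \eqref{eq:value}. Then $C$ is lower semicontinuous on $(\Delta,\|\cdot\|_1)$, and
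\[
C(q)\le C(p)+L\sqrt{2.1\,\delta(p,q)}\qquad\text{for all }p,q\in\Delta .
\]
In particular $C(p_n)\to C(p)$ whenever $\delta(p,p_n)\to0$.
\end{corollary}

For two parties one may use $\|p-q\|_1$ in place of $\delta(p,q)$. For three parties no modulus in terms of $\|p-q\|_1$ is valid in all dimensions, even if one party is a qubit.

\begin{example}\label{ex:ladder}
Let $n$ be even, and in $\C^2\otimes\C^n\otimes\C^{n+1}$ consider
\[
\psi=n^{-1/2}\Big(\sum_{j=1}^{n/2}|0,j,j\rangle+\sum_{j=n/2+1}^{n}|1,j,j\rangle\Big).
\]
Let $q$ be the triple of uniform spectra on $2$, $n$ and $n+1$ points. Then $q\in\Delta$ and $\|q-\Phi(\psi)\|_1=2/(n+1)$, but $D(\psi,w)\ge1/2$ for every $w$ with $\Phi(w)=q$.
\end{example}

That the fibre over this $q$ is rigid is known \cite{BLRV}. In Section \ref{sec:rest} we verify what we need by an eigenvalue ladder of the kind used for sums of projections in \cite{KRS}.

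\subsection{Discontinuity under $\ell^1$-convergence}
In Example \ref{ex:ladder} the state changes with $n$, so it leaves open whether $C$ is continuous at each fixed point. Our second main result answers (Q2).

\begin{theorem}\label{thm:disc}
Let $m\ge3$ and $\cH_1=\dots=\cH_m=\ell^2$. There are a unit vector $\psi$ and points $p_n\in\Delta$ with $\|p_n-\Phi(\psi)\|_1\to0$ and
\[
\liminf_{n\to\infty}\ \inf\{D(\psi,\varphi)\ :\ \Phi(\varphi)=p_n\}>0 .
\]
Only the third spectrum of $p_n$ differs from that of $\Phi(\psi)$. In particular $C$ is discontinuous for the $1$-Lipschitz cost $c=D(\psi,\cdot)$.
\end{theorem}

We choose spectra that saturate an infinite-dimensional form of the basic inequality of \cite{Klyachko}. This reduces the description of the fibres to a system of linear equations. The system has a non-zero summable solution but none of finite support. Closing some tiny spectral gaps far out in the tail therefore removes a degree of freedom from the whole state.

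\section{Auxiliary results}\label{sec:aux}

We collect here the elementary facts used below. Their proofs are in the appendix.

\begin{definition}
A non-zero holomorphic polynomial $P$ on $V$ is a \emph{highest weight polynomial of weight} $\lambda\in\fa^*_+$ if, for all $z\in V$,
\[
dP_z(Xz)=\lambda(X)P(z)\quad(X\in\fa),\qquad dP_z(Xz)=0\quad(X\in\fn^-).
\]
\end{definition}

By the product rule, a product of highest weight polynomials is again one, and the weights add. The constant $1$ has weight $0$.

\begin{lemma}\label{lem:critical}
Let $P$ be a highest weight polynomial of weight $\lambda$. Then $|P(z)|e^{-\|z\|^2/2}$ attains its maximum, and every maximiser $w$ satisfies $P(w)\ne0$ and $\Phi(w)=\lambda$.
\end{lemma}

\begin{lemma}\label{lem:circle}
Let $x,w\in V$, let $\zeta$ be uniformly distributed on the unit circle, and put $Z:=(2x-\zeta w)/(2-\zeta)$. Let $R\neq0$ be a homogeneous polynomial of degree $b$ on $V$. Then
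\begin{enumerate}[(i)]
\item $\mathbb E\|Z\|^2=\|x\|^2+\frac13\|w-x\|^2$,
\item $\mathbb E\log|R(Z)|\ge\log|R(x)|$,
\item $\mathbb E\log|R(Z)|\ge\log|R(w)|-b\log2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:compact}
Let $\cH_1,\dots,\cH_m$ be separable. Then $\Phi$ is continuous from $\cH_1\otimes\dots\otimes\cH_m$ to $(\ell^1)^m$. If $\|\Phi(w_n)-p\|_1\to0$, then $\Phi^{-1}(p)\neq\emptyset$ and $\dist(w_n,\Phi^{-1}(p))\to0$.
\end{lemma}

\begin{lemma}[Ky Fan]\label{lem:fan}
Let $\sigma$ be a positive trace class operator with $\spec\sigma=(\lambda_k)_{k\ge1}$, and let $\Pi$ be an orthogonal projection of finite rank $r$. Then $\tr(\sigma\Pi)\le\lambda_1+\dots+\lambda_r$. If equality holds and $\lambda_r>\lambda_{r+1}$, then $\Pi$ is the spectral projection of $\sigma$ for $\lambda_1,\dots,\lambda_r$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

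Replace $K$ by $K\times U(1)$, where the second factor acts by scalars. This replaces $\Phi(v)$ by $(\Phi(v),\|v\|^2)$. We may therefore assume throughout this section that there is a central element $E\in\fa$ acting as the identity on $V$. Then $\Phi(v)(E)=\|v\|^2$, so the identity for $\|w\|^2$ in the theorem follows from the one for $\Phi(w)$. By Euler's identity, a highest weight polynomial of weight $\lambda$ is homogeneous of degree $\lambda(E)$.

Let $d:=\dim V$ and
\[
\Lambda(v):=2+(3d+1)\log(1+\|v\|^2).
\]
We first prove the theorem for weights of polynomials, with an error term $3\Lambda(v)$. This term depends on $d$, but it disappears under rescaling.

\subsection{Proof of Theorem \ref{thm:main} for weights of polynomials}

\begin{lemma}\label{lem:peak}
For every $v\in V$ there is a highest weight polynomial $P$ with the following property. For each $z\in V$ there is $x\in Kv$ such that
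\begin{equation}\label{eq:peak}
|P(z)|\,e^{-\|z\|^2/2}\le e^{\Lambda(v)}\,|P(x)|\,e^{-\|x\|^2/2}\,e^{-\|z-x\|^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
For an irreducible unitary representation $\pi$ of $K$, of dimension $d_\pi$ and with character $\chi_\pi$, put
\[
M_\pi:=\int_K e^{\ip{kv}{v}}\,\pi(k)\,dk .
\]
We first find $\pi$ for which $M_\pi$ has a large eigenvalue. In any unitary representation, $\Pi_\pi:=d_\pi\int_K\overline{\chi_\pi(k)}\,k\,dk$ is the orthogonal projection onto the $\pi$-isotypic component. Expanding the exponential gives
\begin{equation}\label{eq:trace}
\tr M_\pi=\sum_{j\ge0}\frac1{j!}\int_K\chi_\pi(k)\ip{k\,v^{\otimes j}}{v^{\otimes j}}\,dk
=\frac1{d_\pi}\sum_{j\ge0}\frac{\|\Pi_\pi v^{\otimes j}\|^2}{j!}.
\end{equation}
Let $a:=\|v\|^2$, $j:=\lfloor a\rfloor$ and $S:=\dim\mathrm{Sym}^jV\le(1+a)^d$. At most $S$ irreducible representations occur in $\mathrm{Sym}^jV$, and each has dimension at most $S$. For one of them $\|\Pi_\pi v^{\otimes j}\|^2\ge a^j/S$. By \eqref{eq:trace} the corresponding $M_\pi$ has an eigenvalue $\omega$ with
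\[
|\omega|\ge\frac{\tr M_\pi}{d_\pi}\ge\frac{a^j}{j!\,S^3}.
\]
We have $e^aj!/a^j\le e^2(1+a)$. This is clear for $j=0$, and for $j\ge1$ it follows from $j!\le e\sqrt j\,(j/e)^j$ and $j\le a<j+1$. Hence
\begin{equation}\label{eq:eigen}
e^{a}/|\omega|\le e^2(1+a)^{3d+1}=e^{\Lambda(v)} .
\end{equation}

Choose $\xi\ne0$ with $M_\pi\xi=\omega\xi$, and define the entire map
\[
F(z):=\int_K e^{\ip{kv}{z}}\,\pi(k)\xi\,dk .
\]
Invariance of Haar measure gives $F(kz)=\pi(k)F(z)$. As $F(v)=\omega\xi$, we get $F(kv)=\omega\,\pi(k)\xi$, and so
\begin{equation}\label{eq:reproduce}
F(z)=\frac1\omega\int_K e^{\ip{kv}{z}}\,F(kv)\,dk .
\end{equation}
Let $\lambda$ be the highest weight of $\pi$, let $e_\lambda$ be a highest weight vector, and put $P(z):=\ip{e_\lambda}{F(z)}$. The vectors $F(kv)$ span the representation space of $\pi$, so $P\neq0$. Since $F$ is holomorphic and equivariant, $dF_z(Xz)=\pi(X)F(z)$ for all $X\in\mathfrak k_\C$. Therefore
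\[
dP_z(Xz)=\ip{\pi(X)^*e_\lambda}{F(z)} .
\]
This equals $\lambda(X)P(z)$ for $X\in\fa$ and vanishes for $X\in\fn^-$. Taking $X=E$ and comparing Taylor coefficients shows that $P$ is a homogeneous polynomial. Thus $P$ is a highest weight polynomial of weight $\lambda$.

Finally, \eqref{eq:reproduce} gives $|P(z)|\le|\omega|^{-1}\max_{x\in Kv}e^{\operatorname{Re}\ip xz}|P(x)|$. For $x\in Kv$ we have
\[
\operatorname{Re}\ip xz-\tfrac12\|z\|^2=a-\tfrac12\|x\|^2-\tfrac12\|z-x\|^2 .
\]
Together with \eqref{eq:eigen} this proves \eqref{eq:peak}.
\end{proof}

For each $v\in V$ we fix such a polynomial $P_v$ and denote its weight by $\lambda_v$.

\begin{proposition}\label{prop:key}
Let $v\in V$ and let $Q$ be any highest weight polynomial, of weight $\nu$. There is $w\in V$ with
\[
\Phi(w)=\lambda_v+\nu\qquad\text{and}\qquad\|w-v\|^2\le\kappa\,\nu(E)+3\Lambda(v).
\]
\end{proposition}

\begin{proof}
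Write $g(z):=\log|P_v(z)|-\frac12\|z\|^2$. By Lemma \ref{lem:critical} applied to $P_vQ$, the function $g+\log|Q|$ has a maximiser $w_0$. It satisfies $\Phi(w_0)=\lambda_v+\nu$, and both $g(w_0)$ and $\log|Q(w_0)|$ are finite. By Lemma \ref{lem:peak} there is $x=kv$ such that, with $r:=\|w_0-x\|$,
\begin{equation}\label{eq:upper}
g(w_0)\le g(x)-\tfrac12r^2+\Lambda(v).
\end{equation}
In particular $g(x)$ is finite.

Let $Z$ be as in Lemma \ref{lem:circle} for the pair $x,w_0$. Parts (i) and (ii), the latter with $R=P_v$, give $\mathbb E\,g(Z)\ge g(x)-\frac16r^2$. Part (iii) gives $\mathbb E\log|Q(Z)|\ge\log|Q(w_0)|-\nu(E)\log2$. Since $w_0$ is a maximiser,
\[
g(w_0)+\log|Q(w_0)|\ge g(x)-\tfrac16r^2+\log|Q(w_0)|-\nu(E)\log2 .
\]
The terms $\log|Q(w_0)|$ cancel. Combining what remains with \eqref{eq:upper} yields
\[
\tfrac13r^2\le\nu(E)\log2+\Lambda(v).
\]
The vector $w:=k^{-1}w_0$ has $\Phi(w)=\Phi(w_0)$ and $\|w-v\|=r$.
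\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for general $v,u\in V$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $y\in V$ and $t>0$. Proposition \ref{prop:key} for the vector $ty$ and $Q=1$ gives $y_t$ with $\Phi(y_t)=\lambda_{ty}$ and $\|y_t-ty\|^2\le3\Lambda(ty)$. As $t\to\infty$ we have $\Lambda(ty)=O(\log t)$, so $y_t/t\to y$. By continuity and homogeneity of $\Phi$,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{-2}\lambda_{ty}=\Phi(y)\qquad\text{for every }y\in V.
\end{equation}

Now apply Proposition \ref{prop:key} to the vector $tv$ and the polynomial $Q=P_{tu}$, and divide the resulting vector by $t$. We obtain $w_t\in V$ with
\[
\Phi(w_t)=t^{-2}(\lambda_{tv}+\lambda_{tu}),\qquad
\|w_t-v\|^2\le\kappa\,t^{-2}\lambda_{tu}(E)+3t^{-2}\Lambda(tv).
\]
By \eqref{eq:limit} the two right-hand sides tend to $\Phi(v)+\Phi(u)$ and $\kappa\,\Phi(u)(E)=\kappa\|u\|^2$. Hence $w_t$ stays bounded as $t\to\infty$, and any limit point $w$ has the required properties.
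\end{proof}

\section{Proof of Theorem \ref{thm:disc}}\label{sec:proofdisc}

It suffices to treat $m=3$. For larger $m$ we tensor $\psi$ with fixed unit vectors and append the spectra $(1,0,\dots)$ to $p_n$. Every vector with these spectra is the product of a vector in the three-party fibre over $p_n$ with $m-3$ unit vectors, so its overlap with the new $\psi$ is no larger than before.

\subsection{A linear system without finitely supported solutions}
We use directed cycles $G_0,G_1,\dots$ whose vertices are integers. The cycle $G_0$ runs through $0,1,4$. For $\ell\ge1$ the cycle $G_\ell$ runs through the nine distinct integers
\[
0,\ 1,\ 2,\ 3,\ 6,\ 9,\ 12,\ 8,\ 4 .
\]
The \emph{step} of an edge from $h$ to $h'$ is $h'-h$, and it lies in $\Theta:=\{1,3,-4\}$. Each step occurs once in $G_0$ and three times in every other cycle.

Give all edges of $G_0$ the \emph{label} $0$. For $\ell\ge1$ and $\theta\in\Theta$, give one edge of $G_\ell$ with step $\theta$ the label $\ell$, and give the other two the label $\ell-1$. Put
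\[
I:=\{(\ell,h):\ell\ge0,\ h\text{ a vertex of }G_\ell\},\qquad
J:=\{0,1,2,\dots\}\times\Theta\times\{0,1\}.
\]
To an edge $e$ of $G_\ell$ from $h$ to $h+\theta$ with label $\ell'$ we attach two points of $I\times J$:
\[
e^-:=\big((\ell,h),(\ell',\theta,1)\big),\qquad e^+:=\big((\ell,h+\theta),(\ell',\theta,0)\big).
\]
We also write $\ell(e):=\ell$. Note that $e^-$ and $e^+$ differ in both coordinates.

\begin{lemma}\label{lem:system}
Let $(s_e)$ be real numbers indexed by the edges of all the cycles. The $I\times J$ matrix $\sum_es_e(\mathbf 1_{e^+}-\mathbf 1_{e^-})$ has all row and column sums equal to zero if and only if $s_e=\tau(-2)^{-\ell(e)}$ for some $\tau\in\R$ and all $e$.
\end{lemma}

\begin{proof}
Each row and each column has finitely many non-zero entries. The sum of row $(\ell,h)$ is $s_e-s_{e'}$, where $e$ enters and $e'$ leaves the vertex $h$ of $G_\ell$. So the row sums vanish exactly when $s$ is a constant $c_\ell$ on each cycle $G_\ell$. The edges with label $\ell$ and step $\theta$ are one edge of $G_\ell$ and two edges of $G_{\ell+1}$. The columns $(\ell,\theta,0)$ and $(\ell,\theta,1)$ therefore have sums $\pm(c_\ell+2c_{\ell+1})$.
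\end{proof}

\subsection{Construction of the states}
Choose real numbers $\alpha_\ell,\beta_{\ell,\theta}\in[\ell+4,\ell+5]$, for $\ell\ge0$ and $\theta\in\Theta$, which together with $1$ are linearly independent over $\mathbb Q$. Define non-negative energies by
\[
a_{(\ell,h)}:=\alpha_\ell+h,\qquad b_{(\ell,\theta,\varepsilon)}:=\beta_{\ell,\theta}+\varepsilon\theta,\qquad H_{ij}:=a_i+b_j .
\]
The maps $a$ and $b$ are injective. For $R\ge 0$, at most $54(R+1)^2$ points of $I\times J$ have energy at most $R$. We may thus list the values of $H$ as $E_1<E_2<\cdots$. Call $B_N:=\{(i,j):H_{ij}=E_N\}$ the $N$th \emph{block}. We need three observations.
\begin{enumerate}[(a)]
\item Each block has at most two points. Indeed, by linear independence $H_{ij}$ determines the first two entries of $j$, and $H_{ij}$ and $j$ together determine $i$.
\item For each edge $e$ the points $e^-,e^+$ have the same energy, so they form a block $B_{N(e)}$. Different edges have different pairs of endpoints, and so give different blocks. The energy of this block is at most $2\ell(e)+22$, hence $N(e)\le54(2\ell(e)+23)^2$.
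\item We have $E_N\le N+9$, because $\alpha_\ell+\beta_{0,1}$, $0\le\ell<N$, are $N$ distinct values of $H$.
\end{enumerate}

Let $x$ be the probability distribution on $I\times J$ that equals $c_0N^{-3}$ at each point of $B_N$, where $c_0$ is the normalising constant. By (a) and (c),
\begin{equation}\label{eq:finite}
\sum_{i,j}x_{ij}H_{ij}<\infty .
\end{equation}
Let $x^1_i:=\sum_jx_{ij}$ and $x^2_j:=\sum_ix_{ij}$. If $a_i<a_{i'}$, then $x_{ij}>x_{i'j}$ for all $j$. Hence the numbers $x^1_i$ are positive and distinct, and likewise the numbers $x^2_j$.

The gaps $g_N:=c_0(N^{-3}-(N+1)^{-3})$ decrease in $N$ and are of order $N^{-4}$. By (b) we can fix $\tau>0$ such that
\[
t_e:=\tau(-2)^{-\ell(e)}\qquad\text{satisfies}\qquad|t_e|<\tfrac12g_{N(e)}\quad\text{for all }e .
\]
For any family $s=(s_e)$ with $|s_e|\le|t_e|$ put
\[
x[s]:=x+\sum_es_e(\mathbf 1_{e^+}-\mathbf 1_{e^-}).
\]
Then $x[s]$ is positive and gives each block the same mass as $x$. Moreover
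\begin{equation}\label{eq:order}
\min_{B_N}x[s]>\max_{B_{N+1}}x[s]\qquad\text{for all }N .
\end{equation}

Let $t^n_e:=t_e$ if $\ell(e)\le n$, and $t^n_e:=0$ otherwise. On $\ell^2(I)\otimes\ell^2(J)$ define
\[
\sigma:=\diag(x[t]),\qquad
\sigma_n:=\diag(x)+\sum_et^n_e\big(|e^+\rangle\langle e^-|+|e^-\rangle\langle e^+|\big).
\]
The eigenvalues of $\sigma_n$ are the entries of $x[t^n]$, so $\sigma$ and $\sigma_n$ are density operators. Both have partial traces $\diag(x^1)$ and $\diag(x^2)$. For $\sigma$ this is Lemma \ref{lem:system}. For $\sigma_n$ it holds because $e^-$ and $e^+$ differ in both coordinates.

Let $\psi,\psi_n\in\ell^2(I)\otimes\ell^2(J)\otimes\ell^2$ be purifications of $\sigma,\sigma_n$, and put $p_n:=\Phi(\psi_n)\in\Delta$. The first two spectra of $p_n$ and $\Phi(\psi)$ agree. The third ones are the decreasing rearrangements of $x[t^n]$ and $x[t]$. Therefore
\[
\|p_n-\Phi(\psi)\|_1\le2\sum_{\ell(e)>n}|t_e|\longrightarrow0 .
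\]

\subsection{Rigidity of the fibres over $p_n$}

\begin{lemma}\label{lem:rigid}
Let $\Phi(\varphi)=p_n$ and let $\sigma_\varphi$ be the reduced state of $\varphi$ on the first two factors. Let $f_i$ and $f'_j$ be unit eigenvectors of the first and second marginals of $\varphi$, for the eigenvalues $x^1_i$ and $x^2_j$. Then
\[
y_{ij}:=\ip{f_i\otimes f'_j}{\sigma_\varphi\,(f_i\otimes f'_j)}=x_{ij}\qquad\text{for all }(i,j)\in I\times J .
\]
\end{lemma}

\begin{proof}
The operator $\sigma_\varphi$ is supported on the tensor product of the supports of its marginals, and the vectors $f_i\otimes f'_j$ form an orthonormal basis of that space. Thus $y$ has row sums $x^1$ and column sums $x^2$. Consequently
\begin{equation}\label{eq:energy}
\sum_{i,j}y_{ij}H_{ij}=\sum_ia_ix^1_i+\sum_jb_jx^2_j=\sum_{i,j}x_{ij}H_{ij}.
\end{equation}

Let $\Pi_N$ be the projection onto the span of the $f_i\otimes f'_j$ with $(i,j)\in B_1\cup\dots\cup B_N$. Let $X_N$ and $Y_N$ be the masses that $x$ and $y$ give to this union. Since $\varphi$ is pure, $\spec\sigma_\varphi$ is the third spectrum of $p_n$, so it consists of the entries of $x[t^n]$. By \eqref{eq:order}, $X_N$ is the sum of the $\operatorname{rank}\Pi_N$ largest of these entries. Lemma \ref{lem:fan} gives $Y_N=\tr(\sigma_\varphi\Pi_N)\le X_N$.

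On the other hand, \eqref{eq:energy} can be written as
\[
E_1+\sum_N(E_{N+1}-E_N)(1-Y_N)=E_1+\sum_N(E_{N+1}-E_N)(1-X_N),
\]
and both sides are finite by \eqref{eq:finite}. Hence $Y_N=X_N$ for all $N$. By \eqref{eq:order} and the equality case of Lemma \ref{lem:fan}, each $\Pi_N$ is the spectral projection of $\sigma_\varphi$ for its $\operatorname{rank}\Pi_N$ largest eigenvalues.

It follows that $\sigma_\varphi$ is block diagonal, and that its eigenvalues on the block $B_N$ are the entries of $x[t^n]$ on $B_N$. On a block that does not come from an edge it is therefore the scalar $c_0N^{-3}$. On $B_{N(e)}$ its eigenvalues are $c_0N(e)^{-3}\pm t^n_e$. So $y=x[s]$ for some family $s$ with $|s_e|\le|t^n_e|$.

As $x$ and $y$ have the same row and column sums, Lemma \ref{lem:system} gives $s_e=\tau'(-2)^{-\ell(e)}$ for some $\tau'\in\R$. But $s$ vanishes on the edges of $G_{n+1}$. Hence $\tau'=0$ and $y=x$.
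\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Suppose that along a subsequence there are $\varphi_n$ with $\Phi(\varphi_n)=p_n$ and $D(\psi,\varphi_n)\to0$. Then all reduced states of $\varphi_n$ converge in trace norm to those of $\psi$. Fix an edge $e$ and write $e^+=(i,j)$. The numbers $x^1_i$ and $x^2_j$ are simple isolated eigenvalues of the first two marginals of $\psi$. So the corresponding eigenprojections for $\varphi_n$ converge in norm to $|i\rangle\langle i|$ and $|j\rangle\langle j|$. The number $y_{ij}$ attached to $\varphi_n$ in Lemma \ref{lem:rigid} therefore converges to
\[
\langle i,j|\,\sigma\,|i,j\rangle=x_{ij}+t_e .
\]
By Lemma \ref{lem:rigid} it equals $x_{ij}$ for every $n$. This contradicts $t_e\ne0$.
\end{proof}

\section{Proofs of the other results in Section \ref{sec:main}}\label{sec:rest}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
In an orthonormal basis of weight vectors, with weights $\beta_j$, we have $\Phi(v)=\sum_j|v_j|^2\beta_j$. Let $w_j$ have modulus $(|v_j|^2+|u_j|^2)^{1/2}$, and the argument of $v_j$ if $v_j\neq0$. Then $\Phi(w)=\Phi(v)+\Phi(u)$ and $|w_j-v_j|\le|u_j|$. In the example on $\C^2$, every $w$ in the fibre has $|w_2|=\|u\|$, while $v_2=0$.
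\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
As $\Delta$ is compact, the infimum $s=\delta(p,q)$ is attained. So $q=(1-s)p+s\,\Phi(u)$ for some unit vector $u$. Theorem \ref{thm:main} for $\sqrt{1-s}\,v$ and $\sqrt s\,u$ gives a unit vector $w$ with $\Phi(w)=q$ and
\[
D(v,w)^2\le\|w-\sqrt{1-s}\,v\|^2\le\kappa s .
\]
For the second inequality assume $q\neq p$, and let $q'$ be the last point of $\Delta$ on the ray from $p$ through $q$. The face having $q'$ in its relative interior does not contain $p$, for otherwise the ray would stay in that face beyond $q'$. Thus $|q'-p|\ge\gamma(p)$. Finally $q=(1-s')p+s'q'$ with $s'=|q-p|/|q'-p|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:horn}]
Let $U(n)^3$ act on pairs of $n\times n$ matrices by $(X,Y)\mapsto(k_0Xk_1^{\mathsf T},k_0Yk_2^{\mathsf T})$. Then
\[
\Phi(X,Y)=\big(\spec(XX^*+YY^*),\ \spec XX^*,\ \spec YY^*\big).
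\]
Apply Theorem \ref{thm:main} to $v=(A^{1/2},B^{1/2})$ and $u=(A'^{1/2},B'^{1/2})$. Write $w=(X,Y)$ and put $\tilde A:=XX^*$, $\tilde B:=YY^*$. By polar decomposition $X=\tilde A^{1/2}U$ with $U$ unitary, so $d_B(A,\tilde A)\le\|A^{1/2}-X\|_2$. The same holds for $B$, and $\|u\|^2=\tr(A'+B')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uhlmann}]
For $s=0$ take $w=\psi$. Let $s>0$, and put $v:=\sqrt{1-s}\,\psi$, $u:=\sqrt s\,\varphi$ and $q:=\Phi(v)+\Phi(u)$. Choose $v_n\to v$ and $u_n\to u$ such that $v_n$ and $u_n$ lie in a common tensor product of finite-dimensional subspaces. Theorem \ref{thm:main} gives $w_n$ with $\Phi(w_n)=\Phi(v_n)+\Phi(u_n)$ and $\|w_n-v_n\|^2\le\kappa\|u_n\|^2$.

By Lemma \ref{lem:compact} we have $\Phi(w_n)\to q$, and there are $\tilde w_n\in\Phi^{-1}(q)$ with $\|\tilde w_n-w_n\|\to0$. These are unit vectors, because each spectrum in $q$ sums to $1$. Moreover
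\[
\limsup_{n\to\infty}D(\psi,\tilde w_n)^2\le\limsup_{n\to\infty}\|\tilde w_n-v\|^2\le\kappa s<2.1\,s .
\]
Take $w=\tilde w_n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:value}]
Let $\Phi(\psi)=p$ and $q\in(1-s)p+s\Delta$. Theorem \ref{thm:uhlmann} gives $C(q)\le c(\psi)+L\sqrt{2.1\,s}$. Taking the infimum over $\psi$ and $s$ proves the inequality.

Next let $\|p_n-p\|_1\to0$, and choose $\psi_n\in\Phi^{-1}(p_n)$ with $c(\psi_n)\le C(p_n)+1/n$. By Lemma \ref{lem:compact},
\[
C(p)\le c(\psi_n)+L\dist(\psi_n,\Phi^{-1}(p))\le C(p_n)+o(1).
\]
So $C$ is lower semicontinuous. The last assertion follows because $\|p_n-p\|_1\le2m\,\delta(p,p_n)$.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex:ladder}]
Index the bases of $\C^n$ and $\C^{n+1}$ by $1,\dots,n$ and $0,\dots,n$. The first two marginals of $\psi$ are uniform, and the third is uniform on $n$ of the $n+1$ basis vectors. This gives the value of $\|q-\Phi(\psi)\|_1$.

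Identify a vector with its two slices $A_0,A_1:\C^n\to\C^{n+1}$, and put $\eta:=1/(n(n+1))$. The second and third marginals are uniform if and only if
\begin{equation}\label{eq:ladder}
A_0^*A_0+A_1^*A_1=(n+1)\eta\,\mathrm{Id},\qquad A_0A_0^*+A_1A_1^*=n\eta\,\mathrm{Id}.
\end{equation}
The slices $A_0=\sum_{j=1}^n\sqrt{j\eta}\,|j\rangle\langle j|$ and $A_1=\sum_{j=1}^n\sqrt{(n+1-j)\eta}\,|j-1\rangle\langle j|$ satisfy \eqref{eq:ladder}. They are orthogonal and each has squared norm $1/2$. Hence $q\in\Delta$.

Now let $w=(A_0,A_1)$ be any solution of \eqref{eq:ladder}. Suppose that $j\eta$ is an eigenvalue of $A_0A_0^*$ for some $0\le j<n$. This is true for $j=0$, since the rank is at most $n$. Then $(n-j)\eta>0$ is an eigenvalue of $A_1A_1^*$, and so of $A_1^*A_1$. Hence $(j+1)\eta$ is an eigenvalue of $A_0^*A_0$, and so of $A_0A_0^*$. By induction the eigenvalues of $A_0^*A_0$ are $\eta,2\eta,\dots,n\eta$. By symmetry the same holds for $A_1^*A_1$.

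The slices of $\psi$ are unchanged by right multiplication with certain projections $R_0,R_1$ of rank $n/2$. The Cauchy--Schwarz inequality and Lemma \ref{lem:fan} give
\[
|\ip\psi w|^2\le\|A_0R_0\|_2^2+\|A_1R_1\|_2^2\le2\eta\sum_{j=n/2+1}^nj=1-\frac{n+2}{4(n+1)}\le\frac34 .\qedhere
\]
\end{proof}

\appendix
\section{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:critical}]
The function is continuous, is not identically zero and vanishes at infinity. So it has a maximiser, and $P(w)\ne0$ at every maximiser $w$. Differentiating its logarithm at $w$ gives
\[
\operatorname{Re}\frac{dP_w(y)}{P(w)}=\operatorname{Re}\ip wy\qquad\text{for all }y\in V .
\]
Both $dP_w(y)/P(w)$ and $\ip wy$ are complex-linear in $y$, so they are equal. With $y=Xw$ we obtain $\ip w{Xw}=\lambda(X)$ for $X\in\fa$, and $\ip w{Xw}=0$ for $X\in\fn^-$. Taking adjoints, the latter also holds for $X\in\fn^+$. Thus $\mu(w)=\lambda\in\fa^*_+$, and so $\Phi(w)=\lambda$.
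\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:circle}]
We have $Z=x-(w-x)\sum_{k\ge1}(\zeta/2)^k$. The series has mean $0$ and mean square modulus $\sum_{k\ge1}4^{-k}=1/3$, which gives (i).

Put $f(\zeta):=R(2x-\zeta w)$. By homogeneity and $\mathbb E\log|2-\zeta|=\log2$,
\[
\mathbb E\log|R(Z)|=\mathbb E\log|f(\zeta)|-b\log2 .
\]
The polynomial $f$ has degree at most $b$. Its constant term is $2^bR(x)$, and its coefficient of $\zeta^b$ is $(-1)^bR(w)$. If $f=0$, both claims are trivial. Otherwise write $f=c\prod_k(\zeta-\zeta_k)$. Jensen's formula gives
\[
\mathbb E\log|f(\zeta)|=\log|c|+\sum_k\log\max(1,|\zeta_k|).
\]
This is at least $\log|f(0)|$, which gives (ii). It is also at least $\log|c|$, and $|c|=|R(w)|$ unless $R(w)=0$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Partial traces do not increase the trace norm, and $\|\spec\rho-\spec\rho'\|_1\le\|\rho-\rho'\|_1$ by Lidskii's inequality. Hence $\Phi$ is continuous.

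For the second claim we may, by continuity, change each $w_n$ by $o(1)$ and assume that its marginals have finite rank. Fix an orthonormal basis of each $\cH_i$. There are local unitaries $k_n$ such that the marginals of $k_nw_n$ are diagonal in these bases, with decreasing entries. Let $\Pi_R$ be the tensor product of the projections onto the first $R$ basis vectors. Then
\[
\|(1-\Pi_R)k_nw_n\|^2\le\sum_{i=1}^m\sum_{j>R}\Phi(w_n)_{i,j}.
\]
As $\Phi(w_n)$ converges in $\ell^1$, the right-hand side tends to $0$ as $R\to\infty$, uniformly in $n$. So the bounded sequence $(k_nw_n)$ is relatively compact. All its limit points lie in $\Phi^{-1}(p)$, and therefore $\dist(k_nw_n,\Phi^{-1}(p))\to0$. The claim follows because $\Phi^{-1}(p)$ is invariant under local unitaries.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fan}]
Let $e_1,\dots,e_r$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_r$, and complete them to an orthonormal eigenbasis of $\sigma$. The numbers $\ip e{\Pi e}$, for $e$ in this basis, lie in $[0,1]$ and sum to $r$. Put $\epsilon:=\sum_{k\le r}(1-\ip{e_k}{\Pi e_k})$. The remaining basis vectors have total weight $\epsilon$ and eigenvalues at most $\lambda_{r+1}$. Hence
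\[
\lambda_1+\dots+\lambda_r-\tr(\sigma\Pi)\ge(\lambda_r-\lambda_{r+1})\,\epsilon\ge0 .
\]
If the left-hand side vanishes and $\lambda_r>\lambda_{r+1}$, then $\epsilon=0$. So the range of $\Pi$ is spanned by $e_1,\dots,e_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brion} M.~Brion, Sur l'image de l'application moment, in \emph{S\'eminaire d'alg\`ebre Paul Dubreil et Marie-Paule Malliavin}, Lecture Notes in Math.\ 1296, Springer, 1987, 177--192.

\bibitem{BLRV} J.~Bryan, S.~Leutheusser, Z.~Reichstein and M.~Van Raamsdonk, Locally maximally entangled states of multipart quantum systems, \emph{Quantum} 3 (2019), 115.

\bibitem{CHM} M.~Christandl, A.~W.~Harrow and G.~Mitchison, Nonzero Kronecker coefficients and what they tell us about spectra, \emph{Comm.\ Math.\ Phys.} 270 (2007), 575--585.

\bibitem{CM} M.~Christandl and G.~Mitchison, The spectra of quantum states and the Kronecker coefficients of the symmetric group, \emph{Comm.\ Math.\ Phys.} 261 (2006), 789--797.

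\bibitem{FW} C.~Franks and M.~Walter, Minimal length in an orbit closure as a semiclassical limit, arXiv:2004.14872.

\bibitem{GS} V.~Guillemin and S.~Sternberg, Convexity properties of the moment mapping, \emph{Invent.\ Math.} 67 (1982), 491--513.

\bibitem{HM} L.~Hamilton and A.~Moitra, The Paulsen problem made simple, \emph{Israel J.\ Math.} 246 (2021), 299--313.

\bibitem{KW} M.~Keyl and R.~F.~Werner, Estimating the spectrum of a density operator, \emph{Phys.\ Rev.\ A} 64 (2001), 052311.

\bibitem{Kirwan} F.~Kirwan, Convexity properties of the moment mapping, III, \emph{Invent.\ Math.} 77 (1984), 547--552.

\bibitem{Klyachko} A.~Klyachko, Quantum marginal problem and representations of the symmetric group, arXiv:quant-ph/0409113.

\bibitem{Knop} F.~Knop, Convexity of Hamiltonian manifolds, \emph{J.\ Lie Theory} 12 (2002), 571--582.

\bibitem{KRS} S.~A.~Kruglyak, V.~I.~Rabanovich and Yu.~S.~Samoilenko, On sums of projections, \emph{Funct.\ Anal.\ Appl.} 36 (2002), 182--195.

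\bibitem{KLLR} T.~C.~Kwok, L.~C.~Lau, Y.~T.~Lee and A.~Ramachandran, The Paulsen problem, continuous operator scaling, and smoothed analysis, in \emph{Proc.\ 50th ACM Symposium on Theory of Computing}, 2018, 182--189.

\bibitem{Lerman} E.~Lerman, Gradient flow of the norm squared of a moment map, \emph{Enseign.\ Math.} 51 (2005), 117--127.

\bibitem{Ness} L.~Ness, A stratification of the null cone via the moment map, with an appendix by D.~Mumford, \emph{Amer.\ J.\ Math.} 106 (1984), 1281--1329.

\bibitem{SBV} C.~Schilling, C.~L.~Benavides-Riveros and P.~Vrana, Reconstructing quantum states from single-party information, \emph{Phys.\ Rev.\ A} 96 (2017), 052312.

\bibitem{Sjamaar} R.~Sjamaar, Convexity properties of the moment mapping re-examined, \emph{Adv.\ Math.} 138 (1998), 46--91.

\bibitem{Uhlmann} A.~Uhlmann, The ``transition probability'' in the state space of a $*$-algebra, \emph{Rep.\ Math.\ Phys.} 9 (1976), 273--279.

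\end{thebibliography}

\end{document}
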